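\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\alg}[1]{k\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[An elementary proof of topological algebraicity]{An elementary proof of the topological algebraicity of analytic germs over the algebraic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Rond's theorem that an analytic set germ and an analytic function on it can be turned, by one ambient homeomorphism, into an algebraic set and a polynomial with algebraic coefficients. No approximation theorem, equisingularity theorem or stratification is used. The homeomorphism obtained is subanalytic.
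\end{abstract}

\maketitle

Whitney \cite{Wh} found analytic set germs that no diffeomorphism makes algebraic. Mostowski \cite{Mo} showed that a homeomorphism always suffices, and Bilski, Parusi\'nski and Rond \cite{BPR} did the same for functions. Rond \cite{Ro} then showed that the coefficients can be taken to be algebraic numbers. This note gives a new proof of his theorem.

\begin{thm}[Rond]\label{main}
Let $\K=\R$ or $\C$ and put $k=\overline\Q\cap\K$. For every analytic set germ $(V,0)\subset(\K^n,0)$ and every analytic function germ $g:(V,0)\to(\K,0)$, some homeomorphism $h:(\K^n,0)\to(\K^n,0)$ has the following two properties:
\begin{enumerate}
\item[i)] $h(V)$ is the germ of the common zeros of finitely many elements of $k[x_1,\ldots,x_n]$,
\item[ii)] $g\circ h^{-1}$ is the restriction to $h(V)$ of an element of $k[x_1,\ldots,x_n]$.
\end{enumerate}
\end{thm}

When the data are algebraic power series over $k$, an analytic change of coordinates is enough.

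\begin{thm}\label{nash}
Let $g,f_1,\ldots,f_p\in\alg{x}$. There is a diffeomorphism $h:(\K^n,0)\to(\K^n,0)$ with components in $\alg{x}$ such that
\begin{enumerate}
\item[i)] each $f_j\circ h^{-1}$ is a unit times an element of $k[x]$,
\item[ii)] $g\circ h^{-1}\in k[x]$.
\end{enumerate}
\end{thm}

The versions of Theorem \ref{nash} in \cite{BPR,Ro}, which come from \cite{BK}, leave a unit factor in ii) as well. We know of no earlier statement without it.

The known proof of Theorem \ref{main} (see \cite{BPR,Ro} and the survey \cite{PR2}) has five stages. The nested Artin--P\l oski theorem, which rests on Spivakovsky's nested form \cite{Sp} of Popescu's desingularization theorem, deforms the data into algebraic power series. A descent argument based on an Eisenstein lemma makes the coefficients algebraic. Varchenko's theorem on Zariski equisingular families \cite{Va,PP} trivializes the deformation. A generic projection gives polynomials up to units. Finally the Thom--Mather isotopy lemma removes the unit in front of $g$.

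We replace the first three stages by a single induction on the number of variables, based on Weierstrass division and the implicit function theorem. What makes it short is the induction hypothesis: any finite set of germs can be made algebraic by a homeomorphism \emph{up to an arbitrarily small relative error}. This inequality passes directly from the coefficients of a polynomial to its roots, and so from $n-1$ to $n$ variables. Algebraic coefficients come from the density of $k$ in $\K$, used once in the base case. In the fourth stage we take a \emph{reciprocal} as the last coordinate of the projection. This gives Theorem \ref{nash} and makes the fifth stage unnecessary. The real and complex cases are treated together.

Section \ref{s1} contains the induction. Section \ref{s2}, which is independent of it, proves Theorem \ref{nash} by textbook commutative algebra. Section \ref{s3} combines the two.

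\begin{rem}
Several ideas below are borrowed, although we prove what we need. Division by a power of a Jacobian minor, followed by Tougeron's form of Newton's method \cite{To}, is Artin's induction \cite{Ar}. For sets, Mostowski \cite{Mo} already ran P\l oski's version of it together with the successive discriminants, and then applied Varchenko's theorem. Deformations that preserve all polynomial relations appear in \cite{Ro,PR1}. Lemma \ref{neron} is a form of N\'eron desingularization \cite{Ne}, proved by truncation in the manner of Greenberg \cite{Gr}. Lifting an isotopy by interpolating the motion of the roots is the method of \cite{Wh,PP}; we carry it out with an estimate in the style of Ostrowski \cite{Os} and McShane's extension formula \cite{Mc}. The treatment of a function through its graph comes from \cite{Va,BPR}. Lemma \ref{proj} starts from the construction of Artin and Mazur \cite{AM}, as in \cite{BK}. It is akin to Jelonek's theorem \cite{Je} that a smooth variety is Zariski locally a closed affine hypersurface.
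\end{rem}

\begin{rem}
It is left open in \cite{Ro} whether the homeomorphism of Theorem \ref{main} can be subanalytic or arc-analytic. Ours is subanalytic (Remark \ref{suban}). We make no claim about arc-analyticity or Whitney equisingularity, which a separate theorem of \cite{Ro} provides when there is no function $g$.
\end{rem}

\noindent\textbf{Notation and terminology.} Throughout, $k=\overline\Q\cap\K$, $I=[0,1]$ and $x=(x_1,\ldots,x_n)$. We write $\K\{x\}$ for the convergent power series, and $\alg{x}$ for those that have coefficients in $k$ and are algebraic over $k[x]$. As is well known, the rings $\alg{x}$ are stable under derivation and composition and satisfy the implicit function theorem. Moreover a quotient of two elements of $\alg{x}$ that lies in $\K\{x\}$ lies in $\alg{x}$. For a monic polynomial $p=\prod_{i=1}^d(X-\xi_i)$ we put
$$D(p)=\prod_{i,j=1}^d\bigl(X-(\xi_i-\xi_j)\bigr).$$
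The coefficients of $D(p)$ are universal integer polynomials in those of $p$.

\section{An approximation result}\label{s1}

We add a variable $s$, which will carry the values of $g$ and is never moved. Let $\cO_n=\K\{s,x_1,\ldots,x_n\}$. Let $\cF_n$ be the ring of germs along $I\times\{0\}$ of $\K$-analytic functions of $(t,s,x)$. It is a domain, and we view its elements as families $a_t\in\cO_n$, $t\in I$.

A \emph{deformation} of a finite set $E\subset\cO_n$ is a homomorphism of $k[s,x]$-algebras
$$k[s,x][E]\longrightarrow\cF_n,\qquad a\longmapsto a_t,\qquad\text{with } a_0=a.$$
It is \emph{algebraic} if $a_1\in\alg{s,x}$ for all $a\in E$. An \emph{isotopy} is a family $(h_t)_{t\in I}$ of open embeddings into $\K^{n+1}$ of a fixed neighborhood of $0$, continuous in $(t,s,x)$, with $h_0=\mathrm{id}$, $h_t(0)=0$ and $s\circ h_t=s$.

\begin{thm}\label{approx}
Let $E\subset\cO_n$ be finite and let $\eps>0$. There are an algebraic deformation of $E$ and an isotopy $h_t$ such that, on a neighborhood of $0$ independent of $t$,
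\begin{equation}\label{rel}
|a_t\circ h_t-a|\le\eps|a|\qquad\text{for all } a\in E,\ t\in I.
\end{equation}
\end{thm}

\begin{proof}
We use Lemmas \ref{neron} and \ref{roots}, which are proved below independently of the theorem. Deformations and isotopies fix $s$. So we may discard $0$ from $E$, divide the other elements by powers of $s$, and assume that $s$ divides none of them.

Lemma \ref{neron} gives a vector $z\in\cO_n^N$ having the elements of $E$ among its entries, and $m$ equations $G(z)=0$ with coefficients in $k[s,x]$. Their Jacobian matrix $J(z)$ has an $m\times m$ minor $\delta$ not divisible by $s$, and every solution $z_t\in\cF_n^N$ with $z_0=z$ defines a deformation of $E$. We argue by induction on $n$.

\smallskip
\noindent\emph{The case $n=0$.} Here $\delta$ and the elements of $E$ are units. Write $Z=(Z',Z'')$ for the unknowns, where $Z'$ corresponds to the columns of $\delta$. Near $(0,z(0))$ the system $G=0$ is equivalent to $Z'=\Phi(s,Z'')$ with $\Phi$ analytic. Choose $b\in k^{N-m}$ close to $z''(0)$ and put
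$$z''_t=(1-t)z''+tb,\qquad z'_t=\Phi(s,z''_t),\qquad h_t=\mathrm{id}.$$
The point $z'_1(0)$ is a nondegenerate solution of $m$ polynomial equations over $k$ in $m$ unknowns. So it lies in $k^m$, and $z'_1\in\alg{s}^m$ by the implicit function theorem. If $b$ is close enough to $z''(0)$, then \eqref{rel} holds strictly at $s=0$ for all $t$, hence also for small $s$.

\smallskip
\noindent\emph{Step 1: division.} Let $n\geq1$. The statement is invariant under $k$-linear changes of $x$. Since $s$ divides neither $\delta$ nor any $a\in E$, we may assume that these series are regular in $x_n$. Let $P_\delta$ and $P_a$ be their Weierstrass polynomials (equal to $1$ for a unit), and put
$$P=x_nP_\delta\prod_{a\in E}P_a,\qquad d=\deg P.$$
As $\delta$ divides $P$, Cramer's rule gives an $N\times m$ matrix $C^*$ over $\cO_n$ with $J(z)C^*=P\Id$. Divide $z$ and $C^*$ by $P^3$: write $z=r+P^3q$, and let $C$ be the remainder of $C^*$. If $r_a$ is the entry of $r$ corresponding to $a\in E$, then
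\begin{equation}\label{ident}
G(r)=P^3A,\qquad J(r)C=P\Id+P^3B,\qquad r_a=P_a\rho_a
\end{equation}
for some $A$, $B$, $\rho_a$ with entries in $\cO_n$. By uniqueness in Weierstrass division, these entries lie in $\cO_{n-1}[x_n]$.

Let $E'\subset\cO_{n-1}$ be the set of all coefficients of $P_\delta$, $P_a$, $r$, $A$, $B$, $C$, $\rho_a$ and $D(P)$. Choose $\theta\in(0,1)$ with $(1+\theta)^d\le1+\eps$, and let $\eta=\eta(d,\theta)$ be as in Lemma \ref{roots}. Apply the induction hypothesis to $E'$ with some $\eps'<\min(\theta,\eta)$. We get an isotopy $h'_t$ and, by deforming coefficients, polynomials $P_t$, $P_{a,t}$, $r_t$, $C_t,\ldots$ in $x_n$. They still satisfy \eqref{ident}, and $x_nP_{a,t}$ divides $P_t$. The coefficients of $D(P_t)$ are the deformations of those of $D(P)$.

\smallskip
\noindent\emph{Step 2: the deformation.} Put $\hat z_t=r_t+(1-t)P_t^3q$, so that $\hat z_0=z$ and $\hat z_1=r_1$. By \eqref{ident} we have $G(\hat z_t)\equiv0$ and $J(\hat z_t)C_t\equiv P_t\Id$ modulo $P_t^3$. For a vector $U$ of $m$ unknowns, Taylor's formula therefore gives
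$$G(\hat z_t+P_t^2C_tU)=P_t^3\bigl[A'_t+U+P_tQ_t(U)\bigr],$$
where $A'_t\in\cF_n^m$, $A'_0=0$, $Q_t\in\cF_n[U]^m$ and $Q_t(0)=0$. Along $I\times\{0\}$ we have $P_t=0$, so the bracket reduces to $A'_t(0)+U$. By the implicit function theorem it has a unique zero near each point of $I\times\{0\}$, and these glue to a zero $U_t\in\cF_n^m$. Uniqueness gives $U_0=0$. For $t=1$ the bracket has coefficients in $\alg{s,x}$, so $U_1\in\alg{s,x}^m$.

Thus $z_t=\hat z_t+P_t^2C_tU_t$ defines an algebraic deformation of $E$. For $a\in E$, let $a_t$ denote the corresponding entry of $z_t$. Then $a_t\equiv P_{a,t}\rho_{a,t}$ modulo $P_t^2$, and so
$$a_t=u_{a,t}P_{a,t}\qquad\text{with } u_{a,t}\in\cF_n,\quad u_{a,t}(0)=\rho_{a,t}(0).$$
The series $u_{a,0}=a/P_a$ is a unit. The constant coefficient of $\rho_a$ belongs to $E'$, so the induction hypothesis at the origin gives
\begin{equation}\label{unit}
|u_{a,t}(0)-u_{a,0}(0)|<\theta\,|u_{a,0}(0)|.
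\end{equation}

\smallskip
\noindent\emph{Step 3: the isotopy.} Write $y=(s,x_1,\ldots,x_{n-1})$. Since $E'$ contains the coefficients of $D(P)$, Lemma \ref{roots} applies to $p_{t,y}(X)=P_t(h'_t(y),X)$ for $y$ in a small neighborhood $\Omega$ of $0$. With the function $\psi$ that it provides, put
$$h_t(y,X)=\bigl(h'_t(y),\,X+\psi(t,y,X)\bigr).$$
The map $(y,X)\mapsto(y,X+\psi(t,y,X))$ is a homeomorphism of $\Omega\times\K$, because $\psi$ is continuous and is a uniform contraction in $X$. Also $\psi(t,y,0)=0$, because the constant $0$ is a root path. So $h_t$ is an isotopy.

For every root path $\xi$ over $y$ we have
$$\bigl|\bigl(X+\psi(t,y,X)-\xi(t)\bigr)-\bigl(X-\xi(0)\bigr)\bigr|=|\psi(t,y,X)-\psi(t,y,\xi(0))|\le\theta\,|X-\xi(0)|.$$
The monic polynomial $P_{a,t}(h'_t(y),X)$ divides $p_{t,y}$ and is continuous in $t$. Since the root paths are disjoint, it is the product of the factors $X-\xi(t)$ over a list of at most $d-1$ root paths, with repetitions, that does not depend on $t$. By \eqref{unit} and the compactness of $I$, we also have $|u_{a,t}\circ h_t-u_{a,0}|\le\theta|u_{a,0}|$ near $0$. Hence $a_t\circ h_t$ is a product of at most $d$ factors, each within relative error $\theta$ of its value at $t=0$. Since $(1+\theta)^d-1\le\eps$, this proves \eqref{rel}.
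\end{proof}

\begin{lem}\label{neron}
Let $E\subset\cO_n$ be finite. There are a vector $z\in\cO_n^N$ having the elements of $E$ among its entries, and $G\in k[s,x][Z_1,\ldots,Z_N]^m$ with $G(z)=0$, such that
\begin{enumerate}
\item[i)] some $m\times m$ minor of $\frac{\partial G}{\partial Z}(z)$ is not divisible by $s$ (the empty minor is $1$),
\item[ii)] if $z_t\in\cF_n^N$, $G(z_t)=0$ and $z_0=z$, then the entries of $z_t$ corresponding to $E$ define a deformation of $E$.
\end{enumerate}
\end{lem}

\begin{proof}
We first obtain ii) with a minor that is merely nonzero. List $E$ as $(v,w)$, where $v$ is a transcendence basis of $k(s,x)(E)$ over $k(s,x)$. Clearing denominators in the minimal polynomial of each $w_i$ gives equations $F_i(v,w_i)=0$ with coefficients in $k[s,x]$. The matrix $\frac{\partial F}{\partial w}(v,w)$ is diagonal, with nonzero diagonal entries. Let $(v_t,w_t)$ be a solution of $F=0$ in $\cF_n$ that equals $(v,w)$ at $t=0$. Then $F_i(v_t,\cdot)\ne0$, so $w_t$ is algebraic over $k(s,x,v_t)$. Evaluation at $t=0$,
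$$k[s,x,v_t,w_t]\longrightarrow k[s,x,v,w],$$
is thus a surjection of finitely generated domains over $k$ that does not lower the dimension. So it is an isomorphism, and its inverse is a deformation of $E$.

It remains to remove the factor $s$ from the minor. Multiplying the $F_i$ by powers of $s$, we may assume that all the diagonal entries have the same order $e$ in $s$. Expand in powers of $s$:
\begin{equation}\label{trunc}
v=\alpha(c)+s^{2e+1}v',\qquad w=\beta(c)+s^{e+1}w'.
\end{equation}
Here $\alpha(c)$ and $\beta(c)$ are the truncated expansions, and $c$ is the list of their coefficients, which lie in $\K\{x\}$. Replace $c,v',w'$ by indeterminates $Y,T,U$ and write
$$F\bigl(\alpha(Y)+s^{2e+1}T,\ \beta(Y)+s^{e+1}U\bigr)=H^-(Y,T,U)+s^{2e+1}H^+(Y,T,U),$$
where $H^\pm$ are polynomial over $k[s,x]$ and $\deg_sH^-\le2e$. For $Y=c$ the left side is
$$F\bigl(v+s^{2e+1}(T-v'),\ w+s^{e+1}(U-w')\bigr),$$
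which is divisible by $s^{2e+1}$ in $\cO_n[T,U]$ by Taylor's formula. As $c$ does not involve $s$, it follows that $H^-(c,T,U)=0$ identically in $T$ and $U$. Hence
$$H^+(c,v',w')=0,\qquad\frac{\partial H^+}{\partial U}(c,v',w')=s^{-e}\,\frac{\partial F}{\partial w}(v,w).$$

Take $z=(c,v',w',v,w)$ and let $G$ consist of three groups of equations: those that the first paragraph attaches to $c$, with $k[x]$ in place of $k[s,x]$; the equations $H^+=0$; and the equations \eqref{trunc}. The Jacobian matrix has a block triangular maximal minor, whose three diagonal blocks have as determinants a nonzero element of $\K\{x\}$, $\det(s^{-e}\partial F/\partial w)$ and $1$. This proves i).

Let $z_t$ be as in ii). By the first paragraph, $c_t$ satisfies every polynomial relation over $k[x]$ that $c$ satisfies. So $H^-(c_t,T,U)=0$, and the other two groups of equations give $F(v_t,w_t)=0$. The first paragraph now yields ii).
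\end{proof}

\begin{lem}\label{roots}
For $d\ge1$ and $\theta\in(0,1)$ there is $\eta>0$ with the following property. Let $\Omega\subset\K^n$ be open, and let $p_{t,y}\in\K[X]$ be monic of degree $d$ and continuous in $(t,y)\in I\times\Omega$. Suppose that each coefficient $c_{t,y}$ of $D(p_{t,y})$ satisfies $|c_{t,y}-c_{0,y}|\le\eta|c_{0,y}|$. Then:
\begin{enumerate}
\item[i)] for each $y$, the set $\{(t,X)\in I\times\C: p_{t,y}(X)=0\}$ is a disjoint union of graphs of continuous functions $\xi:I\to\C$, called the \emph{root paths} over $y$;
\item[ii)] there is a continuous function $\psi:I\times\Omega\times\C\to\C$ that is $\theta$-Lipschitz in the last variable, vanishes for $t=0$, maps $I\times\Omega\times\K$ into $\K$, and satisfies
$$\psi(t,y,\xi(0))=\xi(t)-\xi(0)\quad\text{for every root path $\xi$ over $y$.}$$
\end{enumerate}
\end{lem}

\begin{proof}
Put $\eta=\kappa^{d^2}$, with $\kappa\in(0,1/3)$ to be chosen. Fix $y$ and write $D_t=D(p_{t,y})$. Since $\eta<1$, the same coefficients of $D_t$ vanish for all $t$, so the order of $D_t$ at $X=0$ is constant. This order is the sum of the squares of the multiplicities of the roots of $p_{t,y}$, and it would drop if a multiple root split. By the continuity of roots, the set in i) is therefore a covering space of $I$. This proves i).

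Let $\omega=\xi-\xi'$ be the difference of two distinct root paths, and let $\omega_1,\ldots,\omega_{d^2}$ be the roots of $D_0$. Since $D_t(\omega(t))=0$, the hypothesis gives
$$\prod_j|\omega(t)-\omega_j|=|(D_0-D_t)(\omega(t))|\le\eta\prod_j\bigl(|\omega(t)|+|\omega_j|\bigr).$$
So for some $j$ we have $|\omega(t)-\omega_j|\le\kappa(|\omega(t)|+|\omega_j|)$, whence $|\omega(t)-\omega_j|\le3\kappa|\omega_j|$ and $\omega_j\neq0$. For the metric $|dX|/|X|$ on $\C^*$, the connected set $\omega(I)$ is thus covered by at most $d^2$ closed discs of diameter at most $6\kappa/(1-3\kappa)$. Its diameter is then at most $L=6d^2\kappa/(1-3\kappa)$, and so $|\omega(t)/\omega(0)-1|\le e^L-1$. Choose $\kappa$ so that $e^L-1\le\lambda:=\theta/2$. For fixed $t$, the displacement $b(\xi)=\xi(t)-\xi(0)$ now satisfies
\begin{equation}\label{lip}
|b(\xi)-b(\xi')|\le\lambda\,|\xi(0)-\xi'(0)|.
\end{equation}

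For $\beta=\re b$ or $\im b$, and with $\xi$ ranging over the root paths over $y$, put
$$\Lambda_\beta(X)=\tfrac12\min_\xi\bigl(\beta(\xi)+\lambda|X-\xi(0)|\bigr)+\tfrac12\max_\xi\bigl(\beta(\xi)-\lambda|X-\xi(0)|\bigr).$$
This function is $\lambda$-Lipschitz, is zero if $\beta=0$, and by \eqref{lip} takes the value $\beta(\xi)$ at $\xi(0)$. Define
$$\psi(t,y,X)=\Lambda_{\re b}(X)+i\Lambda_{\im b}(X).$$
If $\K=\R$, conjugation permutes the root paths, so the two terms of $\Lambda_{\im b}(X)$ cancel for real $X$.

Only continuity remains. It is clear in $(t,X)$ for fixed $y=y_0$. Take any $\sigma>0$ so small that the root paths over $y_0$ stay more than $2\sigma$ apart. For $y$ close to $y_0$ and all $t\in I$, each root of $p_{t,y}$ is within $\sigma$ of a root of $p_{t,y_0}$, and conversely. As $I$ is connected, each root path over $y$ stays within $\sigma$ of a single root path over $y_0$, and every root path over $y_0$ occurs in this way. The formula then gives $|\psi(t,y,X)-\psi(t,y_0,X)|\le5\sigma$ for all $t$ and $X$.
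\end{proof}

\section{Proof of Theorem \ref{nash}}\label{s2}

We may discard the $f_j$ that are zero, and replace $g$ by $x_1$ if it is constant. After renumbering the variables, $g'=\partial g/\partial x_1\neq0$. Put $M=x_1g'f_1\cdots f_p$. Lemma \ref{proj} below, with $F=M^3$, gives local coordinates $y=(y_1,\ldots,y_n)$ in $\alg{x}$ and polynomials $R$, $R_j$ over $k$ such that
$$R(y)=g+M^3\alpha,\qquad R_j(y)=f_j+M^3\alpha_j,\qquad\alpha,\alpha_j\in\alg{x}.$$
In particular $R_j(y)$ is a unit times $f_j$.

We absorb the error $M^3\alpha$ by a map $\sigma(x)=(x_1+M^2u(x),x_2,\ldots,x_n)$. Write
$$g(x_1+T,x_2,\ldots,x_n)=g+g'T+T^2Q(x,T).$$
After division by $M^2g'$, the condition $g\circ\sigma=g+M^3\alpha$ becomes
$$u+\frac{M^2}{g'}\,u^2\,Q(x,M^2u)=\frac{M}{g'}\,\alpha.$$
The series $M/g'$ vanishes at $0$, so the implicit function theorem gives a solution $u\in\alg{x}$. The map $\sigma$ is tangent to the identity. Since $f_j\circ\sigma\equiv f_j$ modulo $M^2$, the series $f_j\circ\sigma$ is a unit times $f_j$, hence a unit times $R_j(y)$. For $h=y\circ\sigma^{-1}$ we conclude that $g\circ h^{-1}=R$ and that $f_j\circ h^{-1}$ is a unit times $R_j$. \qed

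\begin{lem}\label{proj}
Let $a_1,\ldots,a_m,F\in\alg{x}$, with $F\neq0$ and $F(0)=0$. There are local coordinates $y_1,\ldots,y_n\in\alg{x}$, vanishing at $0$, such that each $a_i$ is congruent modulo $F$ to an element of $k[y_1,\ldots,y_n]$.
\end{lem}

\begin{proof}
Let $A$ be the normalization of $k[x,a_1,\ldots,a_m,F]$. It is a finitely generated domain over $k$ of dimension $n$, and $A\subset\alg{x}$ because $\K\{x\}$ is normal. Evaluation at $0$ defines a $k$-point $o$ of $X=\operatorname{Spec}A$. By a theorem of Zariski, the completed local rings of a normal variety are domains \cite[Ch.~VIII, \S13]{ZS}. So the surjection $\widehat A_o\to k[[x]]$ between domains of dimension $n$ is an isomorphism. Thus $X$ is smooth at $o$, with local coordinates $x$.

Embed $X$ in an affine space over $k$, with $o$ at the origin. Take general linear forms $y_1,\ldots,y_{n-1}$ over $k$, and then a general linear form $\ell$ over $k$. They have the following properties.
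\begin{enumerate}
\item[a)] The ring $\overline A=A/(F)$, of dimension $n-1$, is finite over $B=k[y_1,\ldots,y_{n-1}]$. This is Noether normalization.
\item[b)] The scheme $\Gamma=X\cap\{y_1=\cdots=y_{n-1}=0\}$ is a smooth curve, and $y_1,\ldots,y_{n-1},\ell$ are local coordinates at $o$. This is clear at $o$, which is the only base point of the hyperplanes through $o$. The singular locus of the normal variety $X$ has dimension at most $n-2$, so $\Gamma$ misses it. At the remaining points we use Bertini's theorem: in characteristic zero, a general member of a linear system on a smooth variety is smooth away from the base locus.
\item[c)] The map $k[\ell]\to\overline A/(y_1,\ldots,y_{n-1})$ is onto. Indeed, the target is the ring of a finite subscheme of $\Gamma$. A general $\ell$ separates its geometric points and is nonconstant on the tangent lines to $\Gamma$ at these points, so $\ell$ embeds it in the affine line.
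\end{enumerate}

Put $w=1+\ell$. By a), c) and Nakayama's lemma, applied to the cokernel of $B[w]\to\overline A$, there is $b\in B$ with $b(0)=1$ such that $b\overline A$ lies in the image of $B[w]$. Define
$$y_n=\frac1{bw}-1\in\alg{x}.$$
At the origin $dy_n=-d\ell-db$, so $y_1,\ldots,y_n$ are local coordinates by b).

Let $S$ be the image of $k[y_1,\ldots,y_n]$ in $\alg{x}/(F)$. It contains $1/w=b(1+y_n)$. By a), $w$ satisfies modulo $F$ a monic equation over $B$, say of degree $\nu$. Dividing this equation by $w^{\nu-1}$ shows that $w\in S$. Then $1/b=w(1+y_n)\in S$. By the choice of $b$, the ring $S$ contains the image of $A$, and in particular the classes of the $a_i$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s3}

Let $V=\{f_1=\cdots=f_p=0\}$ with $f_j\in\K\{x\}$. Extend $g$ to an element $g=\sum_ix_ib_i$ of $\K\{x\}$, and put $\gamma=s-g\in\cO_n$. Apply Theorem \ref{approx} with $\eps=1/2$ to
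$$E=\{\gamma,\ b_1,\ldots,b_n,\ f_1,\ldots,f_p\}.$$
By \eqref{rel}, for each $a\in E$ the homeomorphism $h_1$ maps the germ $\{a=0\}$ onto the germ $\{a_1=0\}$.

A deformation is a homomorphism of $k[s,x]$-algebras, so $\gamma_1=s-\sum_ix_ib_{i,1}(s,x)$. By the implicit function theorem, $\{\gamma_1=0\}$ is the graph $s=\tilde g(x)$ of some $\tilde g\in\alg{x}$ with $\tilde g(0)=0$. Thus $h_1$ maps the graph of $g$ onto the graph of $\tilde g$, and
$$h_1\bigl(g(x),x\bigr)=\bigl(\tilde g(\varphi(x)),\varphi(x)\bigr)$$
defines a homeomorphism $\varphi:(\K^n,0)\to(\K^n,0)$. As $h_1$ preserves $s$, we have $g=\tilde g\circ\varphi$. As $h_1$ maps $\{f_j=0\}$ onto $\{f_{j,1}=0\}$, the germ $\varphi(V)$ is the common zero set of the series
$$\tilde f_j(x)=f_{j,1}(\tilde g(x),x)\in\alg{x}.$$
Let $\tilde h$ be the diffeomorphism that Theorem \ref{nash} gives for $\tilde g,\tilde f_1,\ldots,\tilde f_p$. Then $h=\tilde h\circ\varphi$ satisfies i) and ii). \qed

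\begin{rem}\label{suban}
This homeomorphism is subanalytic. It suffices to check, by induction on $n$, that the isotopy of Theorem \ref{approx}, restricted to the product of $I$ and a small box, is definable in the o-minimal structure $\R_{\mathrm{an}}$ of globally subanalytic sets. If $h'_t$ is definable, so is the set $\{(y,t,X):p_{t,y}(X)=0\}$. The graphs of the root paths over $y$ are the connected components of its fiber over $y$. By cell decomposition \cite[Ch.~3]{vdD}, the components of the fibers of a definable set form a definable family. The formula in the proof of Lemma \ref{roots} then shows that $\psi$, and hence $h_t$, is definable.
\end{rem}

\begin{thebibliography}{BPR}

\bibitem[Ar]{Ar} M. Artin, \emph{On the solutions of analytic equations}, Invent. Math. \textbf{5} (1968), 277--291.

\bibitem[AM]{AM} M. Artin, B. Mazur, \emph{On periodic points}, Ann. of Math. \textbf{81} (1965), 82--99.

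\bibitem[BPR]{BPR} M. Bilski, A. Parusi\'nski, G. Rond, \emph{Local topological algebraicity of analytic function germs}, J. Algebraic Geom. \textbf{26} (2017), 177--197.

\bibitem[BK]{BK} J. Bochnak, W. Kucharz, \emph{Local algebraicity of analytic sets}, J. Reine Angew. Math. \textbf{352} (1984), 1--14.

\bibitem[vdD]{vdD} L. van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge Univ. Press, 1998.

\bibitem[Gr]{Gr} M. J. Greenberg, \emph{Rational points in Henselian discrete valuation rings}, Publ. Math. IH\'ES \textbf{31} (1966), 59--64.

\bibitem[Je]{Je} Z. Jelonek, \emph{Local characterization of algebraic manifolds and characterization of components of the set $S_f$}, Ann. Polon. Math. \textbf{75} (2000), 7--13.

\bibitem[Mc]{Mc} E. J. McShane, \emph{Extension of range of functions}, Bull. Amer. Math. Soc. \textbf{40} (1934), 837--842.

\bibitem[Mo]{Mo} T. Mostowski, \emph{Topological equivalence between analytic and algebraic sets}, Bull. Polish Acad. Sci. Math. \textbf{32} (1984), 393--400.

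\bibitem[Ne]{Ne} A. N\'eron, \emph{Mod\`eles minimaux des vari\'et\'es ab\'eliennes sur les corps locaux et globaux}, Publ. Math. IH\'ES \textbf{21} (1964).

\bibitem[Os]{Os} A. M. Ostrowski, \emph{Solution of equations and systems of equations}, 2nd ed., Academic Press, 1966.

\bibitem[PP]{PP} A. Parusi\'nski, L. P\u{a}unescu, \emph{Arc-wise analytic stratification, Whitney fibering conjecture and Zariski equisingularity}, Adv. Math. \textbf{309} (2017), 254--305.

\bibitem[PR1]{PR1} A. Parusi\'nski, G. Rond, \emph{Algebraic varieties are homeomorphic to varieties defined over number fields}, arXiv:1810.00808.

\bibitem[PR2]{PR2} A. Parusi\'nski, G. Rond, \emph{P\l oski approximation theorem}, arXiv:2505.12356.

\bibitem[Ro]{Ro} G. Rond, \emph{Local topological algebraicity with algebraic coefficients of analytic sets or functions}, Algebra Number Theory \textbf{12} (2018), no.~5; arXiv:1706.05938.

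\bibitem[Sp]{Sp} M. Spivakovsky, \emph{A new proof of D. Popescu's theorem on smoothing of ring homomorphisms}, J. Amer. Math. Soc. \textbf{12} (1999), 381--444.

\bibitem[To]{To} J.-C. Tougeron, \emph{Id\'eaux de fonctions diff\'erentiables}, Springer, 1972.

\bibitem[Va]{Va} A. N. Varchenko, \emph{Theorems on the topological equisingularity of families of algebraic varieties and families of polynomial mappings}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{36} (1972), 957--1019.

\bibitem[Wh]{Wh} H. Whitney, \emph{Local properties of analytic varieties}, in Differential and Combinatorial Topology, Princeton Univ. Press, 1965, 205--244.

\bibitem[ZS]{ZS} O. Zariski, P. Samuel, \emph{Commutative algebra}, Vol.~II, Van Nostrand, 1960.

\end{thebibliography}

\end{document}
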